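\documentclass[12pt,leqno]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\ar}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{Double points of immersed spheres\\ and signs of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n$ be even, and let $g_\lambda:\R^{n+1}\ar\R^{2n}$ be a polynomial family of mappings, each of which immerses all small spheres centered at the origin. Karolkiewicz, Nowel and Szafraniec proved that the intersection number of these immersions is an algebraically constructible function of $\lambda$. We give a short elementary proof. It counts the double points of a linear perturbation of $g_\lambda$ by means of a trace form, and uses neither the topological degree nor the {\L}ojasiewicz inequality.
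\end{abstract}

{\small
\noindent
{\bf Keywords:} intersection number, trace forms, algebraically constructible functions.

\noindent
{\bf Mathematics Subject Classification (2020):} 14P25, 57R42}

\section{Introduction}

Algebraically constructible functions on a real algebraic set $\Lambda$ go back to McCrory and Parusi\'nski \cite{MP1}. They are the functions $\lambda\mapsto\chi(p^{-1}(\lambda))$, where $p$ is a proper regular mapping from an algebraic set to $\Lambda$.

Every finite sum of signs of polynomials is such a function. Indeed, $\sgn c(\lambda)$ is the Euler characteristic of the disjoint union of $\{t\in\R\ |\ t^2=c(\lambda)\}$ and a fixed figure eight curve, and sums correspond to disjoint unions. The converse is true as well \cite{PS1}, \cite{PS2}, but we shall not need it.

\medskip

For even $n$, Whitney \cite{W} attached to an immersion $h:S^n\ar\R^{2n}$ an integer $\I(h)$, which counts its double points with signs. Let $g_\lambda:\R^{n+1}\ar\R^{2n}$, $\lambda\in\Lambda$, be a polynomial family such that each $g_\lambda$ immerses the spheres $S^n(r)=\{\|x\|=r\}$ of small radius. Karolkiewicz, Nowel and Szafraniec \cite[Theorem 6.1]{KNS1} showed that $\lambda\mapsto\I(g_\lambda|S^n(r))$ is algebraically constructible.

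Their proof, the only one known to us, identifies $2\I(g_\lambda|S^n(r))$ with the local degree of a mapping having an isolated zero. To construct this mapping they separate the double points from the diagonal by a {\L}ojasiewicz inequality with parameters, and then they compare several topological degrees. Finally they apply two results of Parusi\'nski and Szafraniec \cite{PS1}: a theorem on local degrees in families, which rests on the Eisenbud--Levine formula and the Grauert--Hironaka division algorithm, and a lemma on one--sided limits.

\medskip

We shall prove the same theorem (Theorem~\ref{main}) without any of these tools. We count only the \emph{non--degenerate} solutions of
$$\|x\|^2=\|y\|^2=s,\qquad g_\lambda(x)+Ax=g_\lambda(y)+Ay,$$
each with the sign of the Jacobian. The diagonal consists of degenerate solutions, so it does not have to be removed. The count is generically a sum of signs of polynomials in $(\lambda,s,A)$ (Section~\ref{sec:2}). It is twice the intersection number if $s>0$ is small and the matrix $A$ is generic and small enough (Section~\ref{sec:3}), and it is zero if $s<0$. Adding these two values gives the theorem (Section~\ref{sec:4}). Beyond the definition of $\I$, we use only the transversality theorem and basic commutative algebra.

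Several ingredients come from earlier work. The above system, with $A=0$, was used in \cite{KNS2} to express the intersection number of a single immersion by a signature, under additional algebraic assumptions; see \cite{KS} for another signature formula. Counting real zeros by a trace form is the method of Hermite and Sylvester (see \cite{BW}, \cite{PRS}), and it was applied to families in \cite{PS2}. Dividing by $2$ through adding the values on the two sides of a wall is the idea of \cite[Lemma 6.5]{PS1}, which is applied in \cite{KNS1} to a different parameter. A negative squared radius appears in a known proof of Sullivan's theorem on links \cite[Section 1]{MP2}, and our closing induction follows \cite{PS1}. What we add is the observation that the linear perturbation and the non--degenerate count make the whole passage through local degrees unnecessary.

\section{Preliminaries} \label{sec:2}

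A zero $z$ of a polynomial mapping $H:\R^m\ar\R^m$ is \emph{non--degenerate} if $\det DH(z)\neq0$. Put
$$\sigma(H)=\sum\sgn\det DH(z),$$
where $z$ runs over the non--degenerate real zeros. There are finitely many of them, as the next proof shows. We assume nothing about the other zeros.

\begin{prop} \label{trace}
Let $V$ be an irreducible real algebraic set, and let $H_v:\R^m\ar\R^m$, $v\in V$, be a polynomial family of mappings. Then there are polynomials $P_0,P_1,\ldots,P_d$, none vanishing identically on $V$, such that
$$\sigma(H_v)=\sum_{i=1}^d\sgn P_i(v)\qquad\mbox{whenever } P_0(v)\neq0.$$
\end{prop}

\noindent{\em Proof.}
Let $R$ be the domain of polynomial functions on $V$, and $K$ its field of fractions. Let $H_1,\ldots,H_m\in R[z]=R[z_1,\ldots,z_m]$ be the components of the family. Put $J=\det[\partial H_i/\partial z_j]$ and
$$B=R[z,w]/(H_1,\ldots,H_m,\,wJ-1).$$
These $m+1$ equations in $m+1$ unknowns have Jacobian $J^2$, which is a unit in $B$. By the Jacobian criterion, for every homomorphism from $R$ to a field $L$ the algebra $B\otimes_RL$ is reduced and finite--dimensional over $L$. It carries the symmetric bilinear form $(a,b)\mapsto\Tr(Jab)$, where $\Tr$ is the trace of the multiplication operator.

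First take $L=K$, and choose an orthogonal basis $e_1,\ldots,e_d$ for this form. After rescaling, the $e_i$ come from $B$ and the elements $P_i=\Tr(Je_i^2)$ lie in $R$. Each of $z_1,\ldots,z_m,w$ satisfies in $B\otimes_RK$ a monic equation over $K$. For some non--zero $P_0\in R$ these equations have coefficients in $R[1/P_0]$ and hold in $B[1/P_0]$, which is therefore a finitely generated $R[1/P_0]$--module. Its quotient by the span of the $e_i$ is a finitely generated torsion module, so it vanishes once $P_0$ is replaced by a suitable non--zero multiple. Then $e_1,\ldots,e_d$ is a basis of $B[1/P_0]$ over $R[1/P_0]$.

Now take $L=\R$, the homomorphism being evaluation at a point $v$ with $P_0(v)\neq0$. The $e_i$ give a basis of $B\otimes_R\R$, in which the form is diagonal with entries $P_i(v)$. So its signature is $\sum_{i=1}^d\sgn P_i(v)$.

On the other hand, being reduced, $B\otimes_R\R$ is the product of one copy of $\R$ for each non--degenerate real zero of $H_v$ and one copy of $\C$ for each conjugate pair of non--degenerate non--real zeros. The factors are mutually orthogonal. A real zero $z$ contributes $\sgn J(v,z)$ to the signature. A factor $\C$ contributes $0$, since on it the substitution $a\mapsto\sqrt{-1}\,a$ turns the form into its negative. So the signature is also $\sigma(H_v)$. Any $P_i$ which vanishes identically may be omitted.
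\hfill $\Box$

\section{The intersection number as a count of zeros} \label{sec:3}

From now on $n\geq2$ is even. Orient $S=S^n(r)$ so that a basis $v_1,\ldots,v_n$ of $T_xS$ is positive when $x,v_1,\ldots,v_n$ is a positive basis of $\R^{n+1}$.

We recall Whitney's definition \cite{W}. An immersion $h:S\ar\R^{2n}$ is \emph{completely regular} if it has no triple points and, whenever $h(x)=h(y)$ and $x\neq y$,
\begin{equation} \label{sign}
\det[Dh(x)v_1,\ldots,Dh(x)v_n,Dh(y)w_1,\ldots,Dh(y)w_n]\neq0
\end{equation}
for positive bases $(v_i)$ of $T_xS$ and $(w_i)$ of $T_yS$. As $n$ is even, the sign of this determinant is symmetric in $x$ and $y$. The \emph{intersection number} $\I(h)$ is the sum of these signs over the unordered pairs $\{x,y\}$. It is invariant under regular homotopies \cite[Theorem 2]{W}, and for an arbitrary immersion it is defined by passing to a regularly homotopic completely regular one.

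We shall use the transversality theorem \cite[Chapter 2, \S3]{GP} in the following form: if $\Phi:X\times\R^k\ar\R^l$ is a smooth submersion, then $0$ is a regular value of $\Phi(\cdot,a)$ for almost every $a\in\R^k$. Let $\M$ denote the space of real $2n\times(n+1)$ matrices.

\begin{prop} \label{count}
Let $h:\R^{n+1}\ar\R^{2n}$ be a polynomial mapping such that $h|S$ is an immersion. For $A\in\M$ put $h_A(x)=h(x)+Ax$, and define $H_A:\R^{2n+2}\ar\R^{2n+2}$ by
$$H_A(x,y)=\big(\|x\|^2-r^2,\ \|y\|^2-r^2,\ h_A(x)-h_A(y)\big).$$
Then there is $\varepsilon>0$ such that $\sigma(H_A)=2\I(h|S)$ for almost every $A$ with $\|A\|<\varepsilon$.
\end{prop}

\noindent{\em Proof.}
Since $S$ is compact, there is $\varepsilon>0$ such that $h_A|S$ is an immersion for $\|A\|<\varepsilon$. For such $A$ the homotopy $h_{tA}|S$, $0\leq t\leq1$, is regular, so $\I(h_A|S)=\I(h|S)$.

For distinct points $x,y,y'\in S$ consider the mappings
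\begin{align*}
(x,y,A)&\mapsto h_A(x)-h_A(y)\in\R^{2n},\\
(x,y,y',A)&\mapsto\big(h_A(x)-h_A(y),\ h_A(x)-h_A(y')\big)\in\R^{4n}.
\end{align*}
No line meets $S$ in three points, so $x-y$ and $x-y'$ are linearly independent. Hence both mappings are submersions, already with respect to $A$. For almost every fixed $A$, then, $0$ is a regular value of both. For the first mapping this is condition (\ref{sign}). For the second it means that there are no triple points, because $3n<4n$. So we may assume that $h_A|S$ is completely regular.

The zeros of $H_A$ are the points $(x,x)$ with $x\in S$, together with two points $(x,y)$, $(y,x)$ for each double point. The former are not isolated, so they are degenerate. At a zero $(x,y)$ with $x\neq y$ take the basis
$$(x,0),\ (0,y),\ (v_1,0),\ldots,(v_n,0),\ (0,w_1),\ldots,(0,w_n)$$
of $\R^{2n+2}$, which is positive because $n$ is even. In this basis $DH_A(x,y)$ is block triangular, with determinant
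$$4r^4\det[Dh_A(x)v_1,\ldots,Dh_A(x)v_n,-Dh_A(y)w_1,\ldots,-Dh_A(y)w_n].$$
The $n$ minus signs cancel, so this has the sign of the double point. Thus $\sigma(H_A)=2\I(h_A|S)=2\I(h|S)$.
\hfill $\Box$

\section{Families of immersions of small spheres} \label{sec:4}

If $h|S^n(r)$ is an immersion for all $0<r<r_0$, then the mappings $x\mapsto h(rx)$ form a regular homotopy of the unit sphere. So $\I(h|S^n(r))$ has one value for all these $r$.

\begin{theorem} \label{main}
Let $\Lambda\subset\R^p$ be an algebraic set, $n$ a positive even integer, and $g:\R^{n+1}\times\Lambda\ar\R^{2n}$ a polynomial mapping. Write $g_\lambda=g(\cdot,\lambda)$. Suppose that every $\lambda\in\Lambda$ admits $r(\lambda)>0$ such that $g_\lambda|S^n(r)$ is an immersion whenever $0<r<r(\lambda)$. Then
$$\phi(\lambda)=\I(g_\lambda|S^n(r)),\qquad 0<r<r(\lambda),$$
is a finite sum of signs of polynomials on $\Lambda$. In particular, $\phi$ is algebraically constructible.
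\end{theorem}

\noindent{\em Proof.}
Suppose first that $\Lambda$ is irreducible. We shall find a formula for $\phi$ outside a proper algebraic subset. Apply Proposition~\ref{trace} to $V=\Lambda\times\R\times\M$ and
$$H_{\lambda,s,A}(x,y)=\big(\|x\|^2-s,\ \|y\|^2-s,\ g_\lambda(x)-g_\lambda(y)+A(x-y)\big).$$
We get polynomials $P_0,\ldots,P_d$ in $(\lambda,s,A)$. As $V$ is irreducible, their product is non--zero at some point $(\lambda_0,s_0,A_0)$. Hence no $P_i(\lambda,s,tA_0)$ vanishes identically in $(\lambda,s,t)\in\Lambda\times\R^2$. Extract from it the lowest power of $t$, and from the coefficient of that power the lowest power of $s$:
\begin{equation} \label{lowest}
P_i(\lambda,s,tA_0)=t^{\beta_i}\Big(s^{\alpha_i}\big(c_i(\lambda)+s\,Q_i(\lambda,s)\big)+t\,T_i(\lambda,s,t)\Big).
\end{equation}
Here $c_i,Q_i,T_i$ are polynomials, and $c=c_0c_1\cdots c_d$ does not vanish identically on $\Lambda$.

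Fix $\lambda$ with $c(\lambda)\neq0$. Choose $0<s<r(\lambda)^2$ so small that $|s\,Q_i(\lambda,\pm s)|<|c_i(\lambda)|$ for all $i$. Let $\varepsilon$ be given by Proposition~\ref{count} for $h=g_\lambda$ and $r=\sqrt s$. Consider the matrices $A$ such that $\|A\|<\varepsilon$ and, for both choices of the sign,
$$\sgn P_i(\lambda,\pm s,A)=(\pm1)^{\alpha_i}\sgn c_i(\lambda),\qquad 0\leq i\leq d.$$
They form an open set, which by (\ref{lowest}) contains $tA_0$ for small $t>0$. So by Proposition~\ref{count} one of them satisfies $\sigma(H_{\lambda,s,A})=2\phi(\lambda)$. Also $\sigma(H_{\lambda,-s,A})=0$, since $\|x\|^2=-s$ has no real solution. As $P_0(\lambda,\pm s,A)\neq0$, Proposition~\ref{trace} gives
$$2\phi(\lambda)=\sum_{i=1}^d\sgn c_i(\lambda),\qquad 0=\sum_{i=1}^d(-1)^{\alpha_i}\sgn c_i(\lambda).$$
Add these equalities and divide by $2$. With $E=\{1\leq i\leq d\ |\ \alpha_i\mbox{ is even}\}$ we obtain
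\begin{equation} \label{generic}
\phi(\lambda)=\sum_{i\in E}\sgn c_i(\lambda)\qquad\mbox{whenever } c(\lambda)\neq0.
\end{equation}

Now let $\Lambda$ be any non--empty algebraic set. A formula (\ref{generic}), with $c$ not identically zero on $\Lambda$, still holds: take the formula for one irreducible component, and multiply $c$ by a polynomial which vanishes on the other components but not identically on this one. By Noetherian induction, starting from the empty set, we may assume that $\phi=\sum_j\sgn b_j$ on the proper algebraic subset $\Lambda\cap c^{-1}(0)$, for some polynomials $b_j$. Then
$$\phi=\sum_{i\in E}\sgn(c^2c_i)+\sum_j\big(\sgn b_j+\sgn(-c^2b_j)\big)$$
at every point of $\Lambda$.
\hfill $\Box$

\medskip

\noindent{\em Remark.} The polynomials were constructed without using the immersion hypothesis, which entered only at the fixed point $\lambda$. So for an arbitrary polynomial family $g$ the same proof gives one sum of signs of polynomials which equals $\I(g_\lambda|S^n(r))$ at every $\lambda$ such that $g_\lambda$ immerses all small spheres. This includes the generic version stated at the end of \cite{KNS1}.

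\end{document}
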